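\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{aliascnt}

\newcommand{\newstatement}[2]{\newaliascnt{#1}{thm}\newtheorem{#1}[#1]{#2}\aliascntresetthe{#1}%
\expandafter\def\csname #1autorefname\endcsname{#2}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\def\thmautorefname{Theorem}
\def\sectionautorefname{Section}
\newstatement{lem}{Lemma}
\newstatement{sublem}{Sublemma}
\newstatement{cor}{Corollary}
\theoremstyle{definition}
\newstatement{rem}{Remark}

\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\bn}{bn}
\DeclareMathOperator{\cbn}{cbn}

\title{\scshape The basis number of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

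\begin{abstract}
We prove that the basis number of a countable graph exceeds the supremum of the basis numbers of its finite contractions by at most two, which is best possible.
This answers a question of Geniet and Giocanti. In particular, the largest basis number of a countable planar graph is exactly four.
\end{abstract}

\section{Introduction}

Theorems about the cycle space of a finite graph tend to fail for infinite graphs. Often they can be recovered by admitting infinite cycles and infinite sums \cite{BD,BS,DK}.
Here we keep both cycles and sums finite, and determine how much is lost in the theorems that provide sparse bases of the cycle space.

The first such theorem is due to Mac Lane \cite{ML}: a finite graph is planar if and only if its cycle space has a basis that uses no edge more than twice.
More generally, a \emph{$k$-basis} of a graph $G$ is a set of finite cycles that is a basis of the cycle space and uses no edge more than $k$ times. The \emph{basis number} $\bn(G)$, introduced by Schmeichel \cite{Sch}, is the least $k$ such that $G$ has a $k$-basis.
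For finite graphs it is bounded in terms of the genus \cite{LM,Sch} and in terms of the pathwidth \cite{MMY}. Geniet and Giocanti \cite{GG} proved that it is bounded on every proper minor-closed class.

They asked whether infinite planar graphs, and more generally infinite graphs of bounded genus, of bounded treewidth or with an excluded minor, have bounded or at least finite basis number \cite{GG}.
They observed that it is finite for locally finite quasi-transitive graphs with an excluded minor.

\vspace{0.3cm}

Mac Lane's bound itself does not survive. Thomassen \cite{Th} proved that a 2-connected infinite graph has a 2-basis if and only if it can be drawn in the plane so that its vertices do not accumulate.
For example, consider the Cartesian product of a 4-cycle and a double ray. In any drawing, the two infinite halves of this graph lie on different sides of the 4-cycle between them. So this planar graph has no 2-basis.
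Bruhn and Stein \cite{BS} restored the bound two for locally finite planar graphs by means of infinite cycles and infinite sums.
We show that without them the right bound is four.

\begin{thm}\label{planar}
Every countable planar graph has a 4-basis. There is a countable cubic planar graph with no 3-basis.
\end{thm}

The other parts of the question have a positive answer too.

\begin{cor}\label{classes}
A countable graph has basis number $O(\log^2 g)$ if it has genus at most $g$, and $O(t^5)$ if it has treewidth at most $t$. If it has no $K_t$-minor, then its basis number is bounded by a polynomial in $t$.
\end{cor}

Uncountable graphs are dealt with easily. The same bounds hold if every block is countable, and otherwise the basis number is uncountable, see \autoref{arbitrary}.

The cubic graph of \autoref{planar} has uncountably many ends, and this cannot be avoided:

\begin{thm}\label{few_ends}
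Every connected locally finite planar graph with at most countably many ends has a 3-basis.
\end{thm}

By the example above, this is optimal already for graphs with two ends.

The upper bounds of \autoref{planar} and \autoref{classes} are instances of a compactness theorem that makes no assumption on the structure of the graph.
A \emph{finite contraction} of $G$ is obtained by contracting all but finitely many edges. Let $\cbn(G)$ be the supremum of the basis numbers of the finite contractions of $G$.
Our main result says that this number determines $\bn(G)$ up to an additive error of two.

\begin{thm}\label{thm:main}
Every countable graph $G$ satisfies
\[
\cbn(G)\leq \bn(G)\leq \cbn(G)+2.
\]
For every integer $k\geq 1$ there is a countable graph $G$ with $\cbn(G)=k$ and $\bn(G)=k+2$.
\end{thm}

A limit of $k$-bases of finite contractions has two defects: its members may be infinite, and a finite cycle may fail to be a finite sum of them. We remove each defect at the price of using every edge at most once more.

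We fix notation in \autoref{prelims} and study such limits in \autoref{dense}.
\autoref{sec:proof} contains the proof of \autoref{thm:main}. In \autoref{apps} we derive \autoref{planar}, \autoref{classes} and some further consequences. \autoref{few_ends} is proved in \autoref{ends}.

\section{Preliminaries}\label{prelims}

For basic notions, including ends, see \cite{Di}. Graphs may have loops and parallel edges. A graph is \emph{countable} if it has at most countably many vertices and edges.
Cycles are always finite, and we identify paths and cycles with their edge sets. We add edge sets by taking symmetric differences, and all sums are finite.
The \emph{cycle space} $\Ccal(G)$ is the $\mathbb{F}_2$-vector space of those finite edge sets that have even degree at every vertex.
Two edge sets $Y$ and $Z$ \emph{agree on} $F$ if $Y\cap F=Z\cap F$.

A family $(Z_i\mid i\in I)$ of edge sets is \emph{$k$-sparse} if every edge lies in $Z_i$ for at most $k$ indices $i$. So a $k$-basis is a $k$-sparse basis of $\Ccal(G)$ consisting of cycles. We allow $\bn(G)$ to be an infinite cardinal.

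\begin{rem}\label{spanning}
If some $k$-sparse family of elements of $\Ccal(G)$ spans $\Ccal(G)$, then $\bn(G)\leq k$. Indeed, we can split every member into edge-disjoint cycles and select a basis from these.
\end{rem}

Given $F\se E(G)$, we write $G.F$ for the graph obtained from $G$ by contracting all edges outside $F$ and deleting isolated vertices.
Its edge set is $F$, and its vertices are the components of $G-F$ that are incident with an edge of $F$.
The finite contractions of $G$ are the graphs $G.F$ with $F$ finite.
For finite graphs, the next lemma is well known, see \cite[Lemma 3.1]{BBBMM}.

\begin{lem}\label{contraction}
$\Ccal(G.F)=\{Z\cap F\mid Z\in\Ccal(G)\}$. Hence $\bn(G.F)\leq \bn(G)$, and $\bn(G.F)\leq\bn(G.F')$ whenever $F\se F'$.
\end{lem}

\begin{proof}
Every $Z\in \Ccal(G)$ meets every cut of $G$ in an even number of edges. So $Z\cap F$ has even degrees in $G.F$.
Conversely, every cycle of $G.F$ extends to a cycle of $G$ by inserting a path in each component of $G-F$ that it visits.
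Thus intersecting the members of a $k$-basis of $G$ with $F$ gives a $k$-sparse family spanning $\Ccal(G.F)$, and \autoref{spanning} applies. The last inequality follows since $G.F=(G.F').F$.
\end{proof}

We use the following results about finite graphs.

\begin{thm}\label{finite}
Let $G$ be a finite graph.
\begin{enumerate}
\item If $G$ is planar, then $\bn(G)\leq 2$ \textup{(Mac Lane \cite{ML})}.
\item If $G$ embeds in an orientable or nonorientable surface of genus at most $g$, then $\bn(G)=O(\log^2 g)$ \textup{(Lehner and Miraftab \cite{LM})}.
\item If $G$ has treewidth at most $t$, then $\bn(G)=O(t^5)$. If $G$ has no $K_t$-minor, then $\bn(G)=O(t^c)$ for an absolute constant $c$ \textup{(Geniet and Giocanti \cite{GG}, using work of Miraftab, Morin and Yuditsky \cite{MMY})}.
\end{enumerate}
On the other hand, there are finite connected simple graphs of arbitrarily large basis number \textup{(Schmeichel \cite{Sch})}.
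\end{thm}

These bounds are usually stated for simple graphs, but for $k\geq 2$ the existence of a $k$-basis is preserved when loops or parallel edges are added.
A new loop is just added to the basis. For a new edge $e'$ parallel to $e$, we replace $e$ by $e'$ in one member containing $e$, if there is any, and add the cycle $\{e,e'\}$.

\section{Dense families}\label{dense}

In this section $G$ is a graph with edge set $\{e_1,e_2,\ldots\}$, and $k\geq 1$ is an integer. We put $F_n=\{e_1,\ldots,e_n\}$.

Let $\Wcal$ consist of those edge sets, finite or infinite, that agree on every finite edge set with some element of $\Ccal(G)$. This is a vector space containing $\Ccal(G)$. For locally finite $G$ it is the topological cycle space of Diestel and K\"uhn \cite{DK}, although we shall not need this.

By \autoref{contraction}, we have $Z\cap F\in \Ccal(G.F)$ for every $Z\in\Wcal$ and every finite edge set $F$.
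A family $(Z_i\mid i\in I)$ in $\Wcal$ \emph{spans on $F$} if the sets $Z_i\cap F$ span $\Ccal(G.F)$. In that case it also spans on every subset of $F$.
The family is \emph{dense} if it spans on every finite edge set, or equivalently on every $F_n$.

We begin with a routine compactness argument. For locally finite planar graphs its conclusion is contained in the theorem of Bruhn and Stein \cite{BS}.

\begin{lem}\label{limit}
If $\cbn(G)\leq k$, then there is a $k$-sparse dense sequence in $\Wcal$.
\end{lem}

\begin{proof}
Let $\Bcal_n$ be a $k$-basis of $G.F_n$. For each $i$, at most $k$ members of $\Bcal_n$ have $e_i$ as their edge of least index. We list these as $Z^n_{i,1},\ldots,Z^n_{i,k}$, filling any remaining places with the empty set.
There are only countably many triples $(e,i,j)$. So there is an infinite set $N$ of integers such that, for each triple, the truth value of `$e\in Z^n_{i,j}$' is the same for all large $n\in N$.
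Let $Z_{i,j}$ be the set of those $e$ for which it is eventually true.

Fix $m$. For all large $n\in N$, the sets $Z_{i,j}$ and $Z^n_{i,j}$ agree on $F_m$ for all pairs $(i,j)$ simultaneously: only finitely many pairs have $i\leq m$, and for $i>m$ both sets avoid $F_m$.
By \autoref{contraction}, the sets $Z_{i,j}\cap F_m$ therefore form a $k$-sparse family of elements of $\Ccal(G.F_m)$ that spans this space.
As $m$ was arbitrary, the countably many sets $Z_{i,j}$ lie in $\Wcal$ and form a $k$-sparse dense family.
\end{proof}

Next we show that a member of a dense family may be altered far out without destroying density. This is an analogue of the classical principle of small perturbations for bases of Banach spaces.

\begin{lem}\label{perturb}
Let $(Z_i\mid i\in I)$ be a dense family in $\Wcal$ and let $j\in I$. There is a finite edge set $F$ such that the family stays dense when $Z_j$ is replaced by any $Y\in \Wcal$ that agrees with $Z_j$ on $F$.
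\end{lem}

\begin{proof}
If $(Z_i\mid i\neq j)$ is dense, take $F=\emptyset$. Otherwise let $F$ be a finite set on which this smaller family does not span. Since the whole family spans on $F$, the set $Z_j\cap F$ is not in the span of the sets $Z_i\cap F$ with $i\neq j$.

Let $Y\in\Wcal$ agree with $Z_j$ on $F$, and let $F'\supseteq F$ be finite. Let $U$ be the span of the sets $Z_i\cap F'$ with $i\neq j$. By density, $U$ has codimension at most one in $\Ccal(G.F')$.
Moreover $Y\cap F'\notin U$, as one sees by intersecting with $F$. So $U$ and $Y\cap F'$ together span $\Ccal(G.F')$.
\end{proof}

The next two lemmas remove the two defects mentioned in the Introduction.

\begin{lem}\label{finite_members}
If there is a $k$-sparse dense sequence in $\Wcal$, then there is a $(k+1)$-sparse dense sequence in $\Ccal(G)$.
\end{lem}

\begin{proof}
Let $Z_1,Z_2,\ldots$ be the given sequence. We choose $Y_1,Y_2,\ldots\in\Ccal(G)$ recursively so that
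\begin{itemize}
\item[(a)] the sequence $Y_1,\ldots,Y_n,Z_{n+1},Z_{n+2},\ldots$ is dense;
\item[(b)] $Y_n$ agrees with $Z_n$ on $F_n\cup Y_1\cup\dots\cup Y_{n-1}$.
\end{itemize}
To choose $Y_n$, apply \autoref{perturb} to the member $Z_n$ of the dense sequence $Y_1,\ldots,Y_{n-1},Z_n,Z_{n+1},\ldots$, and let $F$ be the set it provides.
As $Z_n\in\Wcal$, some $Y_n\in\Ccal(G)$ agrees with $Z_n$ on the finite set $F\cup F_n\cup Y_1\cup\dots\cup Y_{n-1}$. Then (a) and (b) hold.

By (b), an edge $e$ can lie in $Y_n\sm Z_n$ only if $n$ is the least index with $e\in Y_n$. So $Y_1,Y_2,\ldots$ is $(k+1)$-sparse.

To see that it is dense, fix $m$. For $n>m$, the sets $Y_n$ and $Z_n$ agree on $F_m$ by (b). Hence $Y_1,Y_2,\ldots$ has the same intersections with $F_m$ as the sequence $Y_1,\ldots,Y_m,Z_{m+1},\ldots$, which spans on $F_m$ by (a).
\end{proof}

\begin{lem}\label{finite_sums}
If there is a $k$-sparse dense family $\Ycal$ in $\Ccal(G)$, then $\bn(G)\leq k+1$.
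\end{lem}

\begin{proof}
List the elements of the countable space $\Ccal(G)$ as $C_1,C_2,\ldots$, with repetitions if necessary. We define $R_1,R_2,\ldots\in \Ccal(G)$ recursively.
Since $\Ycal$ is dense, some sum $S_n$ of members of $\Ycal$ agrees with $C_n$ on the finite set $R_1\cup\dots\cup R_{n-1}$. Put $R_n=C_n+S_n$.

The sets $R_n$ are pairwise disjoint, so adding them to $\Ycal$ gives a $(k+1)$-sparse family. It spans $\Ccal(G)$ because $C_n=R_n+S_n$. Now apply \autoref{spanning}.
\end{proof}

\section{Proof of \autoref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of the inequalities of \autoref{thm:main}]
The first inequality holds by \autoref{contraction}. The second is clear if $G$ has finitely many edges or no cycle. It is also clear if $\cbn(G)$ is infinite, as $G$ has only countably many cycles.
Otherwise put $k=\cbn(G)\geq 1$. By \autoref{limit} there is a $k$-sparse dense sequence in $\Wcal$. By \autoref{finite_members} there is a $(k+1)$-sparse dense sequence in $\Ccal(G)$. So $\bn(G)\leq k+2$ by \autoref{finite_sums}.
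\end{proof}

It remains to show that the error of two occurs for every $k$.
We construct graphs made of paths in such a way that every basis has two members that both contain one of these paths entirely. The other members are then left with too little room on that path.
The device of building a graph in levels and inspecting the deepest level reached by a finite subgraph goes back to Aharoni and Thomassen \cite{AT}.

Let $H$ be a finite connected graph without loops or bridges, let $C$ be a cycle of $H$ of length at least three, and fix an edge $xy$ of $C$. The edges of $H$ outside $C$ are its \emph{spokes}. Let $\mu\in\{1,\aleph_0\}$.

To \emph{substitute} an edge $uv$ of a graph, we delete it and add $\mu$ new disjoint copies of $H-xy$. In each copy, we join the copy $x'$ of $x$ to $u$ and the copy $y'$ of $y$ to $v$.
The $u$--$v$ path consisting of $ux'$, the copy of $C-xy$ and $y'v$ is the \emph{thread} of that copy.

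Let $H_0=H$. We obtain $H_{n}$ from $H_{n-1}$ by substituting all its spokes. The spokes of $H_{n}$ are the copies of the spokes of $H$ created in this step. The threads created in this step, and their edges, have \emph{level} $n$.
Finally, let $G=G(H,C,\mu)$ be the countable graph whose vertices are those of all the $H_n$, and whose edges are those of $C$ and of all threads.

Note that an inner vertex of a thread of level $n$ is incident in $G$ with two edges of that thread, and otherwise only with edges of level $n+1$. A vertex of $H$ not on $C$ is incident in $G$ only with edges of level 1.

\begin{lem}\label{thread_contraction}
We have $G.C\cong H.C$. For every thread $P$, the graph $G.P$ is isomorphic to $H.C$ with the edge $xy$ subdivided once.
More precisely, $G.P$ arises from the copy of $H-xy$ belonging to $P$, together with the first and last edge of $P$, by contracting the spokes of this copy and identifying the two endvertices of $P$.
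\end{lem}

\begin{proof}
The graph $G$ arises from $H_n$ by replacing each spoke by a connected graph that meets the rest precisely in the two endvertices of that spoke. Hence $G.C\cong H_0.C$, and $G.P\cong H_n.P$ if $P$ has level $n$.

Substituting an edge in a connected bridgeless graph gives a connected bridgeless graph, so $H_n$ is connected and bridgeless. Let $H'$ be the copy of $H-xy$ belonging to $P$. The only edges of $H_n$ leaving $H'$ are the first and the last edge of $P$.
Neither is a bridge, so the endvertices of $P$ lie in the same component of $H_n-V(H')$. This gives the stated description of $H_n.P$.
\end{proof}

\begin{lem}\label{lose_two}
Suppose that $H$ has a vertex $h$ not on $C$, and that $G$ has two cycles $C_1$ and $C_2$, with no edges of level greater than 1, such that exactly one edge at $h$ lies in $C_1\cap C_2$.
If $G$ has an $\ell$-basis with $2\leq \ell<\aleph_0$, then some $(\ell-2)$-sparse family in $\Ccal(H.C)$ spans a subspace of codimension at most one.
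\end{lem}

\begin{proof}
Let $\Bcal$ be an $\ell$-basis of $G$.

\begin{sublem}\label{double_thread}
Some thread is included in two distinct members of $\Bcal$.
\end{sublem}

\begin{proof}
Suppose not. For $i=1,2$, let $\Bcal_i$ be the finite subset of $\Bcal$ with sum $C_i$. Let $n$ be the largest level of an edge in a member of $\Bcal_1\cup\Bcal_2$. Edges of level 1 do occur, as $C_1$ passes through $h$.

These members have no edges of level $n+1$. So any of them that meets a thread of level $n$ includes that thread. By our assumption, each edge of level $n$ thus lies in at most one member of $\Bcal_1\cup\Bcal_2$.
Hence such edges do not cancel: if an edge of level $n$ lies in a member of $\Bcal_i$, then it lies in $C_i$. In particular $n=1$.

Let $e$ be the edge at $h$ that lies in $C_1\cap C_2$. It has level 1, so it lies in a unique member $B$ of $\Bcal_1\cup\Bcal_2$, and $B$ must belong to both $\Bcal_1$ and $\Bcal_2$.
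So all edges of level 1 in $B$ lie in $C_1\cap C_2$. Then $e$ is the only edge of the cycle $B$ at $h$, a contradiction.
\end{proof}

Let $P$ be a thread as in \autoref{double_thread}. By \autoref{contraction}, the family $(B\cap P\mid B\in\Bcal)$ spans $\Ccal(G.P)$. It is $\ell$-sparse, and two of its members are equal to $P$.
Omitting these two leaves an $(\ell-2)$-sparse family whose span has codimension at most one.
By \autoref{thread_contraction}, contracting the last edge of $P$ turns it into the required family in $\Ccal(H.C)$.
\end{proof}

The graph $H.C$ is always Eulerian, so we need Eulerian graphs of prescribed basis number.

\begin{lem}\label{eulerian}
For every integer $k\geq 1$ there is a finite connected loopless graph with all degrees even and with basis number exactly $k$.
\end{lem}

\begin{proof}
By \autoref{finite} there is a finite connected simple graph $J$ with $\bn(J)\geq 2k$. Let $J'$ be obtained from $J$ by doubling every edge.
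The linear map sending both copies of each edge $e$ to $e$ maps $\Ccal(J')$ onto $\Ccal(J)$, and it maps $\ell$-sparse families to $2\ell$-sparse ones. Thus $\bn(J')\geq k$.

A doubled spanning tree of $J$ has basis number 1. Starting from it, we build $J'$ by adding one pair $e,e'$ of parallel edges at a time.
In each step the basis number grows by at most one: we can extend a basis by the cycle $\{e,e'\}$ and by one cycle through $e$ that avoids $e'$.
So one of the graphs in this sequence has basis number $k$.
\end{proof}

\begin{proof}[Proof of the second assertion of \autoref{thm:main}]
Let $\Gamma$ consist of two copies $\Gamma_1$ and $\Gamma_2$ of a graph from \autoref{eulerian} that share a single vertex. Then $\Ccal(\Gamma)=\Ccal(\Gamma_1)\oplus\Ccal(\Gamma_2)$ and $\bn(\Gamma)=k$.
Let $w_1,\ldots,w_m$ be the cyclic sequence of vertices visited by an Euler tour of $\Gamma$; here $m\geq 4$.
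We obtain $H$ from a new cycle $C=v_1\ldots v_mv_1$ by adding the vertices of $\Gamma$ and joining each $v_i$ to $w_i$ by two parallel spokes.
Then $H$ is connected and bridgeless, and $H.C\cong\Gamma$. Let $G=G(H,C,\aleph_0)$.
In view of the inequalities already proved, it suffices to establish the following two sublemmas.

\begin{sublem}\label{cbn_small}
$\cbn(G)\leq k$.
\end{sublem}

\begin{sublem}\label{bn_large}
$\bn(G)\geq k+2$.
\end{sublem}

\begin{proof}[Proof of \autoref{cbn_small}]
By \autoref{contraction}, it is enough to consider $G.F$ for sets $F=P_0\cup P_1\cup\dots\cup P_r$, where $P_0=C$ and the other $P_i$ are distinct threads.
By \autoref{thread_contraction}, each $G.P_i$ is isomorphic to $\Gamma$ or a subdivision of $\Gamma$, and so has a $k$-basis.

The endvertices of any spoke of any $H_n$ are joined by infinitely many threads. One of these avoids $F$, so the two vertices are identified in $G.F$.
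By \autoref{thread_contraction}, all identifications between vertices of $P_i$ in $G.P_i$ are generated by identifications of this kind. So they are also made in $G.F$, which shows that $\Ccal(G.P_i)\se\Ccal(G.F)$.
Conversely, every $Z\in\Ccal(G.F)$ is the sum of the sets $Z\cap P_i\in \Ccal(G.P_i)$. As the $P_i$ are edge-disjoint, the union of $k$-bases of the graphs $G.P_i$ is a $k$-sparse family spanning $\Ccal(G.F)$.
\end{proof}

\begin{proof}[Proof of \autoref{bn_large}]
Let $h=w_1$, and let $P$, $P_1$ and $P_2$ be three threads that replace the same spoke of $H$ at $h$. The cycles $C_i=P\cup P_i$ satisfy the assumption of \autoref{lose_two}.

Suppose that $G$ has a $(k+1)$-basis. Then some $(k-1)$-sparse family spans a subspace $U$ of codimension at most one in $\Ccal(\Gamma)$.
Let $U_i$ be the projection of $U$ to $\Ccal(\Gamma_i)$. It is spanned by a $(k-1)$-sparse family, so it is a proper subspace as $\bn(\Gamma_i)=k$.
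But then $U\se U_1\oplus U_2$ has codimension at least two, a contradiction.
\end{proof}

This completes the proof of \autoref{thm:main}.
\end{proof}

\section{Consequences of \autoref{thm:main}}\label{apps}

We start with the classes in the question of Geniet and Giocanti.

\begin{proof}[Proof of \autoref{classes} and of the upper bound in \autoref{planar}]
Every finite contraction of $G$ is a minor of a finite subgraph of $G$. So it inherits from $G$ planarity, any bound on the genus or treewidth, and the absence of a $K_t$-minor.
Hence $\cbn(G)$ satisfies the bounds of \autoref{finite}. By \autoref{thm:main}, $\bn(G)$ satisfies the same bounds increased by two.
\end{proof}

In the same way, any future improvement of the bounds for finite graphs carries over to countable graphs.

\begin{proof}[Proof of the lower bound in \autoref{planar}]
Let $H$ be the cube, presented as a hexagon $C=v_1\ldots v_6v_1$ together with a vertex $h$ adjacent to $v_1,v_3,v_5$ and a vertex $h'$ adjacent to $v_2,v_4,v_6$. Let $G=G(H,C,1)$. This graph is simple and cubic.

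As $H-xy$ has a drawing with $x$ and $y$ on the outer face, substitution preserves planarity. So every $H_n$ is planar, and hence so is every finite subgraph of $G$. A countable graph with this property is planar \cite{DS}.

Let $C_1$ and $C_2$ be obtained from the cycles $hv_1v_2v_3h$ and $hv_3v_4v_5h$ by replacing their spokes by the corresponding threads. They satisfy the assumption of \autoref{lose_two}.
So if $G$ had a 3-basis, some family of pairwise disjoint elements of $\Ccal(H.C)$ would span a subspace of codimension at most one.
However, $H.C$ consists of six parallel edges between two vertices. Its cycle space has dimension five, while it contains at most three pairwise disjoint nonempty elements.
\end{proof}

Next we drop the assumption of countability.

\begin{cor}\label{arbitrary}
Let $G$ be any graph. If all its blocks are countable, then $\cbn(G)\leq \bn(G)\leq\cbn(G)+2$. Otherwise $\bn(G)$ is the supremum of the cardinals $|E(B)|$ over the blocks $B$ of $G$.
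\end{cor}

\begin{proof}
The space $\Ccal(G)$ is the direct sum of the cycle spaces of the blocks. So $\bn(G)$ is the supremum of their basis numbers.
Also $G.E(B)\cong B$ for every block $B$ with an edge, so that $\cbn(B)\leq\cbn(G)$. The first assertion now follows from \autoref{thm:main} and \autoref{contraction}.

For the second, we have $\bn(B)\leq |E(B)|$ for every block $B$, and it suffices to prove equality when $B$ is uncountable. Suppose that such a block has a $\kappa$-basis $\Bcal$ with $\kappa<|E(B)|$.
Fix an edge $e$ of $B$. Let $X$ be the smallest edge set that contains $e$ and includes every member of $\Bcal$ that it meets. Then $|X|\leq\max(\kappa,\aleph_0)$, so $B$ has an edge $f\notin X$.
Since $B$ is a block, it has a cycle $D$ through $e$ and $f$. Write $D$ as a sum of members of $\Bcal$. Those summands that are included in $X$ have sum $D\cap X$.
So a nonempty proper subset of the cycle $D$ has only even degrees, which is impossible.
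\end{proof}

Thus a graph has finite basis number if and only if all its blocks are countable and its finite contractions have bounded basis number.
For example, $K_{2,\aleph_1}$ has treewidth two and basis number $\aleph_1$.

As \autoref{thm:main} refers only to contractions, it also applies to many graphs that have all finite graphs as minors. We give two instances.

\begin{cor}
Every countable infinitely edge-connected graph has a 3-basis.
\end{cor}

\begin{proof}
All edges of a finite contraction are loops, so $\cbn(G)\leq 1$.
\end{proof}

\begin{cor}\label{nonamenable}
Let $G$ be a connected one-ended graph of finite maximum degree $\Delta$. Let $c$ be a positive integer such that at least $|X|/c$ edges leave every finite vertex set $X$. Then $\bn(G)\leq c\Delta+3$.
In particular, every locally finite Cayley graph of a one-ended nonamenable group has finite basis number.
\end{cor}

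\begin{proof}
As $G$ has only one end, every finite vertex set extends to a finite set $A$ such that $G-A$ is connected. Let $F$ be the set of edges with an endvertex in $A$. Then $G.F$ is obtained by contracting $G-A$ to a single vertex $z$.
By \autoref{contraction} and \autoref{thm:main}, it suffices to show that $\bn(G.F)\leq c\Delta+1$.

Replace every edge of $G.F$ by $c$ parallel edges, and add a vertex $s$ with one edge to each vertex of $A$. For $X\se A$, at least $|A\sm X|+|X|$ edges leave $X\cup\{s\}$.
So by Menger's theorem there are $|A|$ edge-disjoint $s$--$z$ paths. They give $v$--$z$ paths $P_v$ in $G.F$, one for each $v\in A$, that form a $c$-sparse family. Put $P_z=\emptyset$.

For each edge $e=uv$ of $G.F$, let $Z_e=\{e\}+P_u+P_v\in\Ccal(G.F)$. Every $Z\in\Ccal(G.F)$ has even degrees, and so is equal to $\sum_{e\in Z}Z_e$.
Each $P_v$ with $v\in A$ is used in at most $\Delta$ of the sets $Z_e$. So these sets form a $(c\Delta+1)$-sparse spanning family.
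\end{proof}

\section{Ends of planar graphs}\label{ends}

In this section we prove \autoref{few_ends}. Let $G$ be an infinite connected locally finite graph, drawn in the sphere. We make no assumption on accumulation points.
We shall describe $\Ccal(G)$ in terms of a compact space of faces, in the spirit of the duality theory of \cite{BD,Th}.

Let $G_1\se G_2\se\ldots$ be finite connected subgraphs with union $G$. Let $K$ be the set of all sequences $p=(p(1),p(2),\ldots)$ such that $p(n)$ is a face of $G_n$ and $p(n+1)\se p(n)$ for all $n$.
As an inverse limit of finite discrete spaces, $K$ is compact and metrisable. Its clopen sets form a basis of its topology. They are precisely the sets $\{p\mid p(n)\in\Phi\}$, where $\Phi$ is a set of faces of some $G_n$.

The two sides of an edge $e$ determine points $e^+$ and $e^-$ of $K$, which may coincide. If $e$ is an edge of $G_n$, then $e^+(n)$ and $e^-(n)$ are the faces of $G_n$ on these two sides. Otherwise both are the face containing the interior of $e$.
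For a clopen set $X$, let $\delta(X)$ be the set of those edges $e$ for which one of $e^+$ and $e^-$ lies in $X$ and the other does not.

\begin{lem}\label{delta}
The map $\delta$ is a linear map from the space of clopen subsets of $K$, with symmetric difference as addition, onto $\Ccal(G)$.
\end{lem}

\begin{proof}
Linearity is clear. If $f$ is a face of $G_n$, then $\delta(\{p\mid p(n)=f\})$ consists of the edges of $G_n$ that have $f$ on exactly one side.
As in every finite plane graph, these sets lie in $\Ccal(G_n)$ and span it. The lemma follows since $\Ccal(G)$ is the union of the spaces $\Ccal(G_n)$.
\end{proof}

\begin{lem}\label{K_countable}
If $G$ has at most countably many ends, then $K$ is countable.
\end{lem}

\begin{proof}
Let $p\in K$. If some $p(n)$ is disjoint from the drawing of $G$, then $p(m)=p(n)$ for all $m\geq n$. There are only countably many points of this kind.

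Otherwise every $p(m)$ contains the interior of an edge, and this edge is not in $G_m$. So every $p(n)$ contains the interiors of infinitely many edges and hence, by local finiteness, infinitely many vertices.
The graph $G-V(G_n)$ has finitely many components, and each lies in a single face of $G_n$. Thus $p(n)$ contains an infinite component.
By K\"onig's Infinity Lemma there are infinite components $D_1\supseteq D_2\supseteq\ldots$ of the graphs $G-V(G_n)$ with $D_n\se p(n)$.
They define an end whose rays have a tail in every $p(n)$. Distinct faces of $G_n$ are disjoint, so this end determines $p$.
\end{proof}

We recall some standard facts about a countable compact metrisable space. If its isolated points are deleted repeatedly, transfinitely often, then by Baire's theorem every point is deleted at some stage. This stage is the \emph{(Cantor--Bendixson) rank} of the point.
Every point has a neighbourhood in which all other points have smaller rank. By compactness, the points of a nonempty closed set have a largest rank, and only finitely many of them attain it.

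\begin{proof}[Proof of \autoref{few_ends}]
By Mac Lane's theorem we may assume that $G$ is infinite. By \autoref{K_countable}, we can list the points of $K$ without repetition as $q_1,q_2,\ldots$.
We choose clopen neighbourhoods $N_i$ of the points $q_i$ recursively so that
\begin{itemize}
\item[(a)] every point of $N_i$ other than $q_i$ has smaller rank than $q_i$;
\item[(b)] $N_i\sm\{q_i\}$ contains neither $e^+$ nor $e^-$ for any $e\in\delta(N_1)\cup\dots\cup\delta(N_{i-1})$.
\end{itemize}
This is possible because, by \autoref{delta}, condition (b) excludes only finitely many points.

The family of the sets $\delta(N_i)$ is 3-sparse. Indeed, suppose that $e\in\delta(N_i)$ and that $i$ is not the least index with this property. As $N_i$ contains $e^+$ or $e^-$, condition (b) gives $q_i\in\{e^+,e^-\}$. This holds for at most two indices $i$.

We show that every nonempty clopen set $X$ is a sum of sets $N_i$, by induction on the largest rank $\alpha$ of a point of $X$.
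Add to $X$ the sets $N_i$ for the finitely many points $q_i\in X$ of rank $\alpha$. By (a), the result is a clopen set all of whose points have rank less than $\alpha$. So it is empty, or a sum of sets $N_i$ by induction.

By \autoref{delta}, the sets $\delta(N_i)$ therefore span $\Ccal(G)$. Hence $\bn(G)\leq 3$ by \autoref{spanning}.
\end{proof}

\end{document}
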